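\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[The complex gamma continued fraction]
{A short proof of the Marklof--Tourigny--Wo{\l}owski formula for an invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof, Tourigny and Wo{\l}owski found the invariant measure for a product of random $2\times2$ matrices with one entry gamma-distributed on a complex ray. We give a short, self-contained proof of their formula. In suitable coordinates, the measure is one of a pair that differ only in the sign of an exponent. Adding the random entry changes this sign, by a classical convolution identity on each line parallel to the ray. Inversion changes it back, by symmetry. All values of the shape parameter are treated at once.
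\end{abstract}

\maketitle

\section{Introduction}

Consider a product ${\mathcal M}_n={\mathcal A}_1\cdots{\mathcal A}_n$ of independent invertible $2\times2$ matrices with a common law $\mu$. Its exponential growth rate, the \emph{Lyapunov exponent}, can under mild conditions be computed from a probability measure $\nu$ on the projective line that is \emph{$\mu$-invariant} \cite{BL}. This means that ${\mathcal A}_1\cdot W$ has law $\nu$ whenever $W$ has law $\nu$ and is independent of ${\mathcal A}_1$. Such measures are seldom known in closed form; see \cite{CL,CTT} for some that are. Two classical cases come from continued fractions whose elements $a_n$ are independent, with the gamma density
\[
\gamma_{p,s}(a)=\frac{a^{p-1}\re^{-a/s}}{s^p\,\Gamma(p)},\qquad a>0,
\]
where $p,s>0$. The $a_n$ keep this meaning throughout.

\begin{example}[Dyson \cite{Dy}]
The fraction $a_1/(1+a_2/(1+\cdots))$, which arises for a disordered chain of oscillators, has a density proportional to $x^{p-1}(1+x)^{-p}\re^{-x/s}$.
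\end{example}

\begin{example}[Letac and Seshadri \cite{LS}]\label{exLS}
The fraction $1/(a_1+1/(a_2+\cdots))$ has a generalised inverse Gaussian density, proportional to $x^{-p-1}\re^{-(x+1/x)/s}$. The survey \cite{KL} describes related characterisations of this law.
\end{example}

\subsection{Main result}
Marklof, Tourigny and Wo{\l}owski \cite{MTW} moved the elements in Example \ref{exLS} onto a complex ray. Put $\omega=\re^{\ri\alpha}$ and
\[
{\mathcal A}_n=\begin{pmatrix}0&1\\1&a_n\omega\end{pmatrix},
\qquad
Z=\cfrac{1}{a_1\omega+\cfrac{1}{a_2\omega+\cdots}}\,.
\]
On the projective line $\overline{\mathbb C}={\mathbb C}\cup\{\infty\}$, the action is ${\mathcal A}_n\cdot z=1/(z+a_n\omega)$. Write $K_p$ for the modified Bessel function. We shall prove their main theorem in the following form.

\begin{theorem}[{\cite[Theorem 1]{MTW}}]\label{main}
Let $p,s>0$ and $0<|\alpha|<\pi/2$. The fraction $Z$ converges almost surely, and its law is the only $\mu$-invariant probability measure on $\overline{\mathbb C}$. This law has a density $f_\alpha$ with respect to area. At a point $z=r\re^{\ri\theta}$ of the cone $S_\alpha=\{r>0,\ |\theta|<|\alpha|\}$,
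\begin{multline}\label{density}
f_\alpha(z)=\frac{\sin(2|\alpha|)}{|2K_p(2\re^{\ri\alpha}/s)|^2}\,
\frac{1}{r^2\sin^2(\alpha+\theta)}
\left[\frac{\sin(\alpha-\theta)}{\sin(\alpha+\theta)}\right]^{p-1}\\
\times\exp\left\{-\frac{\sin2\alpha}{s}
\left[\frac{1}{r\sin(\alpha-\theta)}+\frac{r}{\sin(\alpha+\theta)}\right]\right\},
\end{multline}
and $f_\alpha=0$ elsewhere. The function $f_\alpha$ is smooth on ${\mathbb C}$ and decays exponentially at infinity, uniformly in the direction.
\end{theorem}

\subsection{Relation to earlier work}
The only published proof that we know is the original one. It derives an integral equation for the density, converts it into a nonlocal partial differential equation, and finds a solution by an ansatz. The solution is then substituted into the integral equation and checked by a recursion in $p$. (In the arXiv version this recursion starts at $p=1$, so that as written it reaches only integer $p$.) The constant is obtained from Macdonald's product formula, and uniqueness from the general theory in \cite{BL}.

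Our proof treats the translation $z\mapsto z+a\omega$ and the inversion $z\mapsto1/z$ separately. We exhibit two measures $m_{-p}$ and $m_p$ on the cone such that
\[
m_{-p}\ \xrightarrow{\ z\,\mapsto\, z+a\omega\ }\ m_p\ \xrightarrow{\ z\,\mapsto\,1/z\ }\ m_{-p}.
\]
The first arrow takes one real substitution, and the second is a visible symmetry. The only fact about Bessel functions needed for Theorem \ref{main} is the integral that defines $K_p$.

The new point is this reduction, line by line, to the real case. The tools are older, although we prove all those needed for the theorem. Identity \eqref{convolution} is a convolution formula of Barndorff-Nielsen and Halgreen \cite{BH}, and it underlies Example \ref{exLS}. We prove it using the variable of the Matsumoto--Yor property \cite{MY}, which also occurs in \cite[Appendix E]{MTW}. Up to scaling and taking reciprocals, our coordinates $t$ and $y$ appear in separate calculations in \cite[\S 3, \S 6]{MTW}, as does the function $\varphi$. Proposition \ref{mass} adapts the classical proof of Macdonald's formula \cite[\S 13.71]{Wa}. Proposition \ref{unique} combines the nested-disc argument for continued fractions \cite{Wall} with Letac's contraction principle \cite{Le}.

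Convergence and uniqueness are settled in \S\ref{prelim}. The density is found in \S\ref{cone}, and its regularity is checked in Appendix \ref{smooth}. Sections \ref{axis} and \ref{lyap} record two by-products, on which the theorem does not depend.

\section{Preliminaries}\label{prelim}

The following standard fact reduces the problem to exhibiting one invariant measure.

\begin{proposition}\label{unique}
Let $|\alpha|<\pi/2$. Then $Z$ converges almost surely, and any $\mu$-invariant probability measure $\nu$ on $\overline{\mathbb C}$ is the law of $Z$.
\end{proposition}

\begin{proof}
The bottom row of ${\mathcal M}_n$ is $(Q_{n-1},Q_n)$, where $Q_{-1}=0$, $Q_0=1$ and $Q_n=a_n\omega Q_{n-1}+Q_{n-2}$. This recurrence gives
\[
R_n:=\Real\bigl(Q_n\overline{Q_{n-1}}\bigr)=\cos\alpha\sum_{k=1}^n a_k|Q_{k-1}|^2 .
\]
In particular $|Q_k|^2+|Q_{k-1}|^2\ge2R_k\ge2R_1>0$ for $k\ge1$. Grouping the terms in pairs, we get $R_{2n}\ge 2R_1\cos\alpha\sum_{j\le n}\min(a_{2j-1},a_{2j})$. Hence $R_n\uparrow\infty$ almost surely. Since $|\det{\mathcal M}_n|=1$, for $\Real z\ge0$ we have
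\[
|{\mathcal M}_n\cdot z-{\mathcal M}_n\cdot\infty|
=\frac{1}{\bigl|\overline{Q_{n-1}}\,(Q_{n-1}z+Q_n)\bigr|}\le\frac1{R_n}.
\]
Each ${\mathcal A}_n$ maps $H=\{\Real z\ge0\}\cup\{\infty\}$ into itself. The compact sets ${\mathcal M}_n\cdot H$ are therefore nested, and they shrink to a point. This point is the limit $Z$ of the convergents ${\mathcal M}_n\cdot0$.

If $\nu$ is invariant, then
\[
\nu(H)=\nu(H)+\int_{\Real z<0}\Pr(a_1\cos\alpha\ge-\Real z)\,\nu(\rd z).
\]
The integrand is positive, so $\nu(H)=1$. Take $W$ with law $\nu$, independent of the $a_n$. Then ${\mathcal M}_n\cdot W$ has law $\nu$ for every $n$, and tends to $Z$ almost surely.
\end{proof}

\section{The case $0<|\alpha|<\pi/2$}\label{cone}

The edges of $S_\alpha$ have directions $\omega$ and $\bar\omega$, so each of its points can be written uniquely as
\[
z=y(\bar\omega+t\omega),\qquad t,y>0.
\]
Set
\[
\varphi(t)=\frac{|\bar\omega+t\omega|^2}{t}=t+\frac1t+2\cos2\alpha .
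\]
In the coordinates $(t,y)$, translation and the inversion $1/z=\bar z/|z|^2$ read
\begin{equation}\label{moves}
z+a\omega\ \leftrightarrow\ \Bigl(t+\frac ay,\ y\Bigr),
\qquad
\frac1z\ \leftrightarrow\ \Bigl(\frac1t,\ \frac1{y\varphi(t)}\Bigr).
\end{equation}
For $q=\pm p$, define a measure on the cone by
\begin{equation}\label{mq}
m_q=t^{q}\exp\left\{-\frac1s\left[\frac1y+y\varphi(t)\right]\right\}\frac{\rd t}{t}\,\frac{\rd y}{y}.
\end{equation}

\subsection{Invariance}

\begin{proposition}\label{invariance}
Adding $a\omega$, with $a$ independent and $\gamma_{p,s}$-distributed, carries $m_{-p}$ to $m_p$. Inversion carries $m_p$ to $m_{-p}$.
\end{proposition}

\begin{proof}
Translation leaves $y$ unchanged. Fix $y$ and put $\beta=y/s$. Up to a factor that depends on neither $t$ nor $q$, the density of $m_q$ is $g_q(t)=t^{q-1}\re^{-\beta(t+1/t)}$. The increment $a/y$ of $t$ has density $\gamma_{p,1/\beta}$. Substituting $v=1/u-1/t$, so that $t-u=tuv$, we find
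\begin{equation}\label{convolution}
\begin{split}
(g_{-p}*\gamma_{p,1/\beta})(t)
&=\frac{\beta^p\re^{-\beta t}}{\Gamma(p)}\int_0^t\Bigl(\frac{t-u}{u}\Bigr)^{p-1}\re^{-\beta/u}\,\frac{\rd u}{u^2}\\
&=g_p(t)\int_0^\infty\gamma_{p,1/\beta}(v)\,\rd v=g_p(t).
\end{split}
\end{equation}
This proves the first claim.

Since $\varphi(1/t)=\varphi(t)$, inversion exchanges the two terms $1/y$ and $y\varphi(t)$ in \eqref{mq}. It also preserves $\rd t\,\rd y/(ty)$ and turns $t^p$ into $t^{-p}$. This proves the second.
\end{proof}

\subsection{The normalisation constant}
Recall \cite[\S 6.22]{Wa} that
\[
2K_p(2w)=\int_0^\infty\xi^{-p}\,\re^{-w(\xi+1/\xi)}\,\frac{\rd\xi}{\xi},\qquad\Real w>0.
\]

\begin{proposition}\label{mass}
The total mass of $m_{-p}$ is $|2K_p(2\omega/s)|^2$.
\end{proposition}

\begin{proof}
Multiply the integrals for $w=\omega/s$ and $w=\bar\omega/s$, calling their variables $\xi$ and $\eta$. Both converge absolutely. Substitute $\xi=t/\eta$ and put $b=\bar\omega+t\omega$. Then $\varphi(t)/b=\bar\omega+\omega/t$, and so
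\begin{equation}\label{product}
|2K_p(2\omega/s)|^2=\int_0^\infty t^{-p}\int_0^\infty
\exp\left\{-\frac1s\left[\frac b\eta+\frac\eta b\,\varphi(t)\right]\right\}\frac{\rd\eta}{\eta}\,\frac{\rd t}{t}.
\end{equation}
Fix $t$ and regard the inner integral as a function of a free parameter $b$. It is holomorphic for $\Real b>0$. It is constant for $b>0$, by the scaling $\eta=by$, and hence constant on the whole half-plane. We may therefore replace $b$ by $1$, which turns \eqref{product} into the mass of $m_{-p}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{invariance} and \ref{mass}, $m_{-p}/|2K_p(2\omega/s)|^2$ is a $\mu$-invariant probability measure. By Proposition \ref{unique}, it is the only one, and it is the law of $Z$.

It remains to write it in polar coordinates. With $x=ty$, we have $z=x\omega+y\bar\omega$, whence
\begin{equation}\label{polar}
x=\frac{r\sin(\alpha+\theta)}{\sin2\alpha},\qquad
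y=\frac{r\sin(\alpha-\theta)}{\sin2\alpha},\qquad
y\varphi(t)=\frac{r^2}{x}.
\end{equation}
The area element is $|\sin2\alpha|\,\rd x\,\rd y$, and $\rd t\,\rd y/(ty)=\rd x\,\rd y/(xy)$. Thus
\begin{equation}\label{xy}
f_\alpha(z)=\frac{(y/x)^{p-1}\,x^{-2}\,\re^{-E/s}}{|\sin2\alpha|\,|2K_p(2\omega/s)|^2},
\qquad E:=\frac1y+\frac{r^2}{x}.
\end{equation}
By \eqref{polar}, this is \eqref{density}. Smoothness and decay are read off from \eqref{xy} in Appendix \ref{smooth}. \qed

\section{The case $\alpha=\pm\pi/2$}\label{axis}

The same measure gives the invariant density on the imaginary axis, found in \cite[Theorem 2]{MTW}. By complex conjugation, it suffices to take $\alpha=\pi/2$. Now $z=\ri v$ with $v=y(t-1)$, and $\varphi(t)=(t-1)^2/t$. The point $z$ no longer determines $(t,y)$. However, \eqref{moves} remains true off the null set $t=1$, and the proof of Proposition \ref{invariance} is unchanged. Hence the image of $m_{-p}$ under $(t,y)\mapsto \ri v$ is invariant. By monotone convergence as $\alpha\uparrow\pi/2$, its mass is
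\[
|2K_p(2\ri/s)|^2=\pi^2\bigl[J_p^2(2/s)+Y_p^2(2/s)\bigr].
\]
Put $\tau=v/t$. Then $1/y+y\varphi(t)=(1/\tau-\tau)-(1/v-v)$ and $\rd t\,\rd y/(ty)=\rd\tau\,\rd v/|\tau v|$. Integrating out $\tau$ gives the invariant probability density
\[
\frac{|v|^{-p-1}\,\re^{(1/v-v)/s}}{\pi^2[J_p^2(2/s)+Y_p^2(2/s)]}
\int_{c(v)}^v|\tau|^{p-1}\re^{-(1/\tau-\tau)/s}\,\rd\tau ,
\]
where $c(v)=0$ for $v>0$ and $c(v)=-\infty$ for $v<0$. Proposition \ref{unique} does not cover this case; for uniqueness here, see \cite[Appendix C]{MTW}.

\section{Moments and the Lyapunov exponent}\label{lyap}

Return to $0<|\alpha|<\pi/2$. By Appendix \ref{smooth}, $\mathbb E|Z|^k<\infty$ for every real $k$. Repeat the proof of Proposition \ref{mass} with an extra factor $\eta^k$. The inner integral is now $b^k$ times its value at $b=1$, with the principal branch of the power. Since $by=z$, we obtain
\[
\mathbb E\,Z^k=\frac{K_{p-k}(2\bar\omega/s)}{K_p(2\bar\omega/s)},\qquad k\in{\mathbb R}.
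\]
For $k=1$ this is the mean computed in \cite{MTW}. Differentiating at $k=0$ gives
\[
-\mathbb E\ln Z=\frac{\partial_pK_p(2\bar\omega/s)}{K_p(2\bar\omega/s)},
\]
the formula of \cite{MTW2} for the complex Lyapunov exponent. Its real part is the exponent found in \cite[\S 6]{MTW}.

\appendix

\section{Smoothness and decay}\label{smooth}

Let $\kappa=|\sin2\alpha|$. By \eqref{polar}, $x,y\le r/\kappa$. The definition of $E$ in \eqref{xy} then gives
\[
x,y\le\frac r\kappa\le\frac{E}{\kappa^2},\qquad
\frac1y\le E,\qquad
\frac1x\le\frac{E}{r^2}\le\frac{E^3}{\kappa^2}.
\]
Since $r^2=x^2+y^2+2xy\cos2\alpha$, every partial derivative of $f_\alpha$ in $S_\alpha$ is a finite linear combination of terms $x^uy^v\re^{-E/s}$ with $u,v$ real. Each such term is $O(\re^{-E/(2s)})$ by the bounds above. Those bounds also show that $E\to\infty$ whenever $x\to0$ or $y\to0$. So $f_\alpha$ and all its derivatives tend to zero at the boundary of the cone, vertex included, and the extension by zero is smooth. Finally, $E\ge\kappa r$ gives $f_\alpha(z)=O(\re^{-\kappa|z|/(2s)})$.

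\end{document}
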